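\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rm}[Thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Covers of the Cappell--Shaneson $s$--cobordism]
{The 4--fold and 8--fold covers of the Cappell--Shaneson $s$--cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbulut showed by handle calculus that the 8--fold cover of the
Cappell--Shaneson $s$--cobordism is diffeomorphic to $S^3\times[0,1]$.
We give a short proof without handle diagrams. It shows more: the
4--fold cover is already diffeomorphic to $\RP^3\times[0,1]$.
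\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Write $Q$ for the quotient of $S^3$ by the quaternion group
$\mathbf{Q}_8$, and $I$ for $[0,1]$. There is a Klein bottle
$\K\subset Q$ whose complement is an open solid torus. Cappell and
Shaneson \cite{CS} cut a tubular neighborhood $N$ of $\K\times\{1/2\}$
out of $Q\times I$, and glued in a punctured torus bundle $M$ over $\K$,
which we recall in Section 1. The result
\[
H=M\cup(Q\times I-\Int N)
\]
is an $s$--cobordism with both ends $Q$. They left open whether $H$ and
its covers are products. The main theorem of Akbulut's paper \cite{A}
settles this for the universal cover.

\begin{Thm}[Akbulut]\label{eight}
The $8$--fold cover of $H$ is diffeomorphic to $S^3\times I$.
\end{Thm}

His proof runs through more than a hundred figures. It constructs a
handlebody for $H$, finds a $2$--knot in it, and shows that the Gluck
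twist on this knot is standard. As he points out, the last step can be
replaced by a theorem of Gordon \cite{Gor}, once further handle moves
have identified the knot as a twist-spun trefoil.

We work directly from the definition of $H$. Let $\overline H$ be the
$4$--fold cover corresponding to the center of $\mathbf{Q}_8$. Theorem
\ref{eight} follows, on passing to double covers, from the next
statement, which we have not seen in the literature.

\begin{Thm}\label{four}
$\overline H$ is diffeomorphic to $\RP^3\times I$.
\end{Thm}

Here is the plan. We consider sums, along a loop, of $\RP^3\times I$ with
a circle bundle over a $3$--manifold. Such a sum is a product if the loop
generates the first homology of the bundle and lies over a knot with a
half-integral lens space surgery (Section 2). The cover $\overline H$ is
the sum with $S^1\times\Sigma$, where $\Sigma$ is $-1$ surgery on the
right-handed trefoil (Section 3). We find a suitable knot in the $19/2$
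surgery $\Sigma'$ on the same trefoil (Section 4), and observe that
$S^1\times\Sigma$ is also a circle bundle over $\Sigma'$ (Section 5).

Several of the ideas have precedents. Gompf \cite{Gom} replaced handle
calculus by torus surgery in the case of the Cappell--Shaneson homotopy
spheres. Lemma \ref{exchange} is the analogue in $\RP^3\times I$ of
exchanging the two spheres of a Montesinos twin \cite{Mo}; compare Pao
\cite{Pa} and Plotnick \cite{Pl}. The argument closest to Proposition
\ref{criterion} is that of Hughes, Kim and Miller
\cite[Corollary 1.2]{HKM}. They combine symmetries of an unknotted torus
with Teragaito's observation, based on \cite{L}, that a lens space
surgery unknots a twist-roll spun knot. The surgery in Section 4 was
suggested by the fillings $(0,-6,-3/2)$ and $(-2,-6,-3/2)$ of the magic
manifold in Martelli and Petronio \cite{MP}. The proof does not rely on
the results of these papers.

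\section{The cobordism $H$ and some mapping tori}

Everything is smooth, and diffeomorphisms may reverse orientation.

\subsection{The definition of $H$}

Write $\K=\R^2/\langle t,x\rangle$, where $t(u,v)=(u+1,-v)$ and
$x(u,v)=(u,v+1)$. Then $Q$ is the union of the twisted $I$--bundle over
$\K$ and a solid torus with meridian $t^2x^2$. The disk bundle $N$ is
flat, with holonomy $t\mapsto\diag(1,-1)$, $x\mapsto\Id$. Its first
coordinate is the $I$ direction of $Q\times I$, and we push curves of
$\K$ into $\partial N$ in this direction.

Let $T_0$ be the torus $\R^2/\Z^2$ with the origin replaced by its circle
of tangent rays, so that $GL(2,\Z)$ acts on $T_0$. Then $M$ is the flat
$T_0$--bundle over $\K$ with holonomy
\[
t\mapsto A=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad x\mapsto-\Id .
\]
In an eigenbasis $A=D\cdot\diag(1,-1)$, with $D$ positive and diagonal.
The circle bundle $\partial N$ is identified with $\partial M$ by making
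a half turn along $x$. Explicitly, on rays over the point $(u,v)$ we use
\begin{equation}\label{glue}
D^u\circ(\text{rotation through }\pm\pi v),
\end{equation}
which intertwines the two holonomies. The proof applies to either sign.

Collapsing each fiber $T_0$ to a disk gives a map $H\to Q\times I$ that
is the identity on the boundary. It is therefore a homotopy equivalence,
and the covers of $H$ are pulled back from those of $Q\times I$.

\begin{Rm}
In \cite{A} the gluing is specified by pictures, so let us compare. We
will use only the push-offs of $t^2$ and $x$. Changing the bundle
identification does not affect the first, because $t$ reverses the fiber.
Its effect on the second is to replace the half turn by $j$ half turns,
with $j$ odd. To read off $|j|$, take the part $T_0\times_{-\Id}S^1$ of
$M$ lying over $x$ and fill it along the push-off of $x$. The result is
Seifert fibered with multiplicities $2,2,2,|j|$. In \cite[Remark 11]{A}
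this filling is $Q$, so $|j|=1$ there, as in \eqref{glue}. We do not
consider the variants of the construction with $|j|>1$.
\end{Rm}

\subsection{Dehn twists}

Let $f$ be a diffeomorphism of a compact oriented surface which fixes the
boundary pointwise. Each boundary torus of its mapping torus contains the
curve $m=\mathrm{pt}\times S^1$ and a boundary curve $\ell$ of the fiber.
We orient them as meridian and longitude of the binding of the associated
open book. Dehn fillings are indicated by writing the filling curve in
parentheses, and $\tau_a$ is the right-handed Dehn twist along $a$. We
use three standard facts.

\begin{enumerate}
\item[(a)] Surgery on a simple closed curve $a$ in a fiber, with
coefficient $-1/n$ relative to the fiber framing, inserts $\tau_a^n$ into
the monodromy.

\item[(b)] If $b,c\subset T_0$ meet once, then $(\tau_b\tau_c)^6$ is the
boundary twist, and $\tau_b\tau_c$ is freely isotopic to a map $\psi$ of
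order $6$. The mapping torus $E$ is the exterior of the right-handed
trefoil. The suspension flow of $\psi$ is a circle action on $E$, with
exceptional orbits of orders $2,3$ and regular orbit
\[
h=6m+\ell .
\]

\item[(c)] Let $F$ be the twice-punctured torus which is a neighborhood
of a chain of curves $a,b,c$. Then $(\tau_a^2\tau_b\tau_c)^3$ is the
product of the two boundary twists, and $\tau_a^2\tau_b\tau_c$ is freely
isotopic to a map of order $3$ with one fixed point. The mapping torus is
Seifert fibered over an annulus with one exceptional fiber, of order $3$.
On the $i$th boundary torus the fiber is $3m+\ell_i$.
\end{enumerate}

The relations in (b) and (c) are the chain relations
\cite[Section 4.4.1]{FM}. The two maps are the lifts, to double branched
covers of a disk, of the braids $\sigma_1\sigma_2$ and
$\sigma_1^2\sigma_2\sigma_3$. Both braids are rotations through $2\pi/3$,
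the second with a branch point at the center. We put
\[
\Sigma=E(m-\ell),\qquad \Sigma'=E(19m+2\ell).
\]
Note that $\Sigma$ is a homology sphere. The curve $c$, placed in a fiber
of $E$, is a loop in both manifolds.

\section{Summing with $\RP^3\times I$ along a loop}

Let $C=\RP^1\times\{1/2\}\subset\RP^3\times I$. Given a loop $\gamma$ in
a closed orientable $4$--manifold $X$, remove the interiors of tubular
neighborhoods $S^1\times B^3$ of $C$ and of $\gamma$, and glue by the
identity of $S^1\times S^2$. Call the result $R(X,\gamma)$. For example,
\begin{equation}\label{trivial}
R(S^1\times S^3,\,S^1\times\mathrm{pt})=\RP^3\times I .
\end{equation}

\begin{Lem}\label{defined}
Up to diffeomorphism, $R(X,\gamma)$ depends only on $X$ and the free
homotopy class of $\gamma$.
\end{Lem}

\begin{proof}
Homotopic embedded loops in a $4$--manifold are isotopic. Up to isotopy,
two parametrizations of a tubular neighborhood differ by a composition of
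a reflection of $B^3$, a reversal of $S^1$, and the twist by the
generator of $\pi_1SO(3)$. So it is enough to realize these by
diffeomorphisms of $(\RP^3\times I,C)$.

Write points of $\RP^3$ as $\pm(z,w)$ with $|z|^2+|w|^2=1$, and let
$\RP^1=\{w=0\}$. Near $\RP^1$ use the coordinates $\zeta=z^2/|z|^2$ and
$\eta=w/z$. Reflecting $I$ reflects $B^3$. The map
$(z,w)\mapsto(\bar z,\bar w)$ reverses $C$. The map
$(z,w)\mapsto(z,\bar w)$ reads
$(\zeta,\eta)\mapsto(\zeta,\zeta^{-1}\bar\eta)$, a reflection of $B^3$
followed by one full twist. These three maps generate all the required
changes.
\end{proof}

Let $T=\{|z|=|w|\}$ be the Heegaard torus of $\RP^3$. Each of the two
solid tori it bounds has a projective line as core. Their meridians
$\alpha,\beta\in H_1(T)$ satisfy
\begin{equation}\label{ab}
\alpha+\beta=2\gamma,\quad\text{where $(\alpha,\gamma)$, and hence
$(\beta,\gamma)$, is a basis of }H_1(T).
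\end{equation}
This relation determines the splitting up to diffeomorphism. Let $P$ be
$\RP^3\times I$ minus an open tubular neighborhood of $T\times\{1/2\}$.
Its inner boundary is $T\times S^1$, and we regard $\alpha,\beta,\gamma$
as curves on $T\times\mathrm{pt}$.

If $Y$ is a compact orientable $4$--manifold whose boundary is identified
with $T\times S^1$, let $Y(\alpha)$ be obtained by attaching
$T^2\times D^2$ so that $\partial D^2$ goes to $\alpha$. Define
$Y(\beta)$ in the same way.

\begin{Lem}\label{exchange}
$R(Y(\alpha),\gamma)\cong Y\cup P\cong R(Y(\beta),\gamma)$.
\end{Lem}

\begin{proof}
Write the solid torus with meridian $\alpha$ as $S^1\times D^2$, with the
first factor in the direction $\gamma$. Enlarge it slightly and multiply
by $[1/4,3/4]$. This gives a tubular neighborhood $S^1\times B^3$ of a
projective line. In it $T=S^1\times U$, where $U\subset B^3$ is an unknot
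with longitude $\alpha$. The exterior $B_U$ of $U$ in $B^3$ is a solid
torus with meridian $\alpha$, minus a ball. So $Y\cup(S^1\times B_U)$ is
$Y(\alpha)$ minus a tubular neighborhood of a loop parallel to $\gamma$.
The rest of $P$ is the exterior of the projective line. This proves the
first diffeomorphism, and the other solid torus gives the second.
\end{proof}

Call a surgery on a knot \emph{half-integral} if its slope has
intersection number $\pm2$ with the meridian. By a lens space we mean a
quotient of $S^3$ by a free linear action of a finite cyclic group.

\begin{Prop}\label{criterion}
Let $X$ be a principal circle bundle over a closed orientable
$3$--manifold, and let $\gamma$ be a loop generating $H_1(X)$. Suppose
that the projection of $\gamma$ is freely homotopic to a knot $\kappa$ on
which some half-integral surgery gives a lens space $L$. Then
$R(X,\gamma)\cong\RP^3\times I$.
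\end{Prop}

\begin{proof}
Let $Y\subset X$ be the preimage of the exterior of $\kappa$. Lift a
meridian disk of $\kappa$ to $X$, and let $\alpha\subset\partial Y$ be
the boundary of the lift, so that $X=Y(\alpha)$. If $\bar\alpha$ is the
meridian of $\kappa$, the half-integral slope can be written as
$2\bar\gamma-\bar\alpha$ for some longitude $\bar\gamma$ oriented like
$\kappa$. By homotopy lifting we may assume that $\gamma$ is a lift of
$\bar\gamma$. Then $\alpha$, $\gamma$ and the circle fiber form a basis
of $H_1(\partial Y)$, which identifies $\partial Y$ with $T\times S^1$.
With $\beta=2\gamma-\alpha$ and $X^*=Y(\beta)$, Lemma \ref{exchange}
gives
\[
R(X,\gamma)\cong R(X^*,\gamma).
\]
Since $\beta$ is a lift of the surgery slope, $X^*$ is a principal circle
bundle over $L=S^3/\Z_n$. Also $\gamma$ generates $H_1(X^*)$, because
\[
H_1(X^*)/\langle\gamma\rangle=H_1(Y)/\langle\beta,\gamma\rangle
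=H_1(Y)/\langle\alpha,\gamma\rangle=H_1(X)/\langle\gamma\rangle=0 .
\]

As $H^2(L)=\mathrm{Hom}(\Z_n,S^1)$, we have $X^*=(S^3\times S^1)/\Z_n$,
where $\Z_n$ acts on $S^1$ through a character $\chi$. Thus
\[
\pi_1(X^*)=\{(g,r)\in\Z_n\times\R:\chi(g)=e^{2\pi ir}\}
\]
is infinite and abelian, with torsion subgroup $\ker\chi$. It is
generated by $\gamma$, so $\ker\chi=0$. Projection to $S^1/\Z_n$ now
makes $X^*$ an $S^3$--bundle over a circle with monodromy in the
connected group $SO(4)$. Hence $X^*\cong S^1\times S^3$, with $\gamma$
homotopic to $S^1\times\mathrm{pt}$. Apply Lemma \ref{defined} and
\eqref{trivial}.
\end{proof}

\section{Recognizing the $4$--fold cover}

We write $s$ for the loop $S^1\times\mathrm{pt}$ in a product with $S^1$.

\begin{Prop}\label{cover}
For a suitable orientation of $c$, we have
$\overline H\cong R(S^1\times\Sigma,\,s\cdot c)$.
\end{Prop}

\begin{proof}
The preimage in $\pi_1(\K)$ of the center of $\mathbf{Q}_8$ is
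$\langle t^2,x^2\rangle$. So $\K$ lifts to a torus $T\subset\RP^3$ with
this fundamental group. It bounds two solid tori, whose meridians are
$\beta=t^2x^2$ and its conjugate $\alpha=t\beta t^{-1}=t^2x^{-2}$. These
satisfy \eqref{ab} with $\gamma=t^2$. The holonomies of $M$ along $x^2$
and $t^2$ are $\Id$ and $A^2$. Therefore
\[
\overline H=Y\cup P,\qquad Y=S^1\times J,
\]
where $J$ is the mapping torus of $A^2$ on $T_0$.

The two factors in
\[
A^2=\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\]
are isotopic to Dehn twists of opposite signs along curves meeting once,
so $J$ is the figure-eight knot exterior. On $\partial T_0$ the
straight-line isotopies to these twists shrink the off-diagonal entries
to $0$. They keep the expanding eigenray of $A$ inside the positive
quadrant, so the curve traced by this ray in $\partial J$ is $m$. By
\eqref{glue}, the push-off of $t^2$ follows this ray, and that of $x^2$
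makes one full turn. Thus in $H_1(\partial Y)$
\[
t^2=m,\qquad x^2=s\pm\ell,\qquad \alpha=m-s\mp\ell,\qquad \gamma=m .
\]
Let $f\colon J\to S^1$ be the fibration. The diffeomorphism
$(z,y)\mapsto(zf(y),y)$ of $Y$ fixes $s$ and $\ell$ and sends $m$ to
$m+s$. It takes $\alpha$ to $m\mp\ell$, so Lemma \ref{exchange} gives
\[
\overline H\cong R\bigl(S^1\times J(m\mp\ell),\,s\cdot m\bigr).
\]

It remains to find a diffeomorphism $J(m\mp\ell)\to\Sigma$ taking $m$ to
$c$. This is the familiar symmetry of the Borromean rings, which can be
seen as follows. Take disjoint circles $L_1,L_2,L_3\subset T^3$ parallel
to the three axes, with their constant framings, and do surgery on them
with coefficients $(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,-1,1)$. For the
projection of $T^3$ to its $i$th factor, $L_i$ is a section, and the
other two circles are the two coordinate curves in two different fibers.
The framing curve of $L_i$ is $m$ and its meridian is $-\ell$. By (a),
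the surgered manifold is the mapping torus of a product of two Dehn
twists of $T_0$, filled along $m-\epsilon_i\ell$.

For $i=1$ the twists have opposite signs. We get $J(m+\ell)$, and a
parallel of $L_1$ is $m$. For $i=3$ both twists are right-handed. We get
$E(m-\ell)=\Sigma$, and a parallel of $L_1$ is one of the twisting
curves, which we may take to be $c$ by cyclically permuting the twists.
Taking mirror images gives the same conclusion for $J(m-\ell)$.
\end{proof}

\section{A knot with a lens space surgery}

\begin{Prop}\label{knot}
There is a knot in $\Sigma'$ which is freely homotopic to $h^kc$, with
$k=2$ or $k=-2$, and which has a half-integral lens space surgery.
\end{Prop}

\begin{proof}
Let $F$ and $a,b,c$ be as in (c), and let $T_0\subset F$ be a
neighborhood of $b\cup c$. Its complement is a pair of pants $S$. Let
$Z_n$ be the mapping torus of $\tau_a^n\tau_b\tau_c$ on $F$, with its two
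boundary tori filled along
\[
7m+\ell_1\qquad\text{and}\qquad 5m+2\ell_2 .
\]
By (a), $Z_2$ is obtained from $Z_0$ by a half-integral surgery on $a$.
We show that $a\subset Z_0$ is the required knot.

The filling curves meet the fibers $3m+\ell_i$ of (c) in $|7-3|=4$ and
$|5-6|=1$ points. So $Z_2$ is Seifert fibered over $S^2$ with just two
exceptional fibers, of orders $3$ and $4$. It is a union of two solid
tori, whose meridians are not parallel since $3\ne4$. Hence $Z_2$ is a
lens space.

The mapping torus of $\tau_b\tau_c$ on $F$ is $E\cup(S\times S^1)$, and
$\ell=\ell_1+\ell_2$ in $H_1(S\times S^1)$. The first filling curve meets
$m$ once, so the two fillings turn $S\times S^1$ into a solid torus $V$.
Its meridian is
\[
2(7m+\ell_1)+(5m+2\ell_2)=19m+2\ell .
\]
Hence $Z_0=\Sigma'$. Moreover, in $\pi_1(V)=H_1(V)$ we have
\[
\ell_1=-7m=12m+2\ell=2h .
\]
The curves $a$, $c$ and $\ell_1$ cobound a pair of pants in $F$. So $a$,
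suitably oriented, is freely homotopic to the product of $c$ and a
conjugate of $\ell_1^{\pm1}$. Since $h$ is central in $\pi_1(\Sigma')$,
this product is $h^{\pm2}c$.
\end{proof}

\section{Fibering $S^1\times\Sigma$ over $\Sigma'$}

\begin{Prop}\label{bundle}
For $k=\pm2$ there is a principal circle bundle
$\pi\colon S^1\times\Sigma\to\Sigma'$ which takes $s\cdot c$ to $h^kc$.
\end{Prop}

\begin{proof}
Write $E=T_0\times\R/\bigl((y,r+1)\sim(\psi(y),r)\bigr)$, with the circle
$\R/6\Z$ acting by translation. Since $\psi^{19}=\psi$, the formula
\[
p[y,r]=[y,19r]
\]
defines a map $p\colon E\to E$. It is the quotient by the subgroup
$\Z_{19}$ of the circle. It is the identity on the fiber $T_0\times0$, so
it fixes $c$ and $\ell$, and it sends $h$ to $19h$. In $H_1(\partial E)$
we get
\[
6\,p_*(m-\ell)=p_*(h-7\ell)=19h-7\ell=6(19m+2\ell).
\]
The circle action extends over $\Sigma$, where the core of the filling is
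an exceptional orbit of order $|h\cdot(m-\ell)|=7$. As $19$ is prime to
$2$, $3$ and $7$, the group $\Z_{19}$ acts freely on $\Sigma$, and the
last display shows that the quotient is $\Sigma'$. So $p$ extends to a
covering $p\colon\Sigma\to\Sigma'$. Writing both circle actions with unit
complex numbers, we have $p(w\cdot y)=w^{19}\cdot p(y)$.

Now define
\[
\pi(z,y)=z^k\cdot p(y).
\]
This map is invariant under the circle action
$w\cdot(z,y)=(w^{19}z,\,w^{-k}\cdot y)$ on $S^1\times\Sigma$. Since $k$
is prime to $19$, this action is free, and each of its orbits meets
$\{1\}\times\Sigma$ transversely in exactly one $\Z_{19}$--orbit. So
$\pi$ is its quotient map. Finally, $\pi$ takes $s$ to $h^k$ and $c$
to $c$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{eight} and \ref{four}]
By Proposition \ref{cover},
$\overline H\cong R(S^1\times\Sigma,s\cdot c)$. The loop $s\cdot c$
generates $H_1(S^1\times\Sigma)$, because $\Sigma$ is a homology sphere.
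Take $k$ from Proposition \ref{knot}. The bundle of Proposition
\ref{bundle} then projects this loop, up to homotopy, to a knot with a
half-integral lens space surgery. By Proposition \ref{criterion},
$\overline H\cong\RP^3\times I$. The $8$--fold cover of $H$ is the
connected double cover of $\overline H$, so it is diffeomorphic to
$S^3\times I$.
\end{proof}

\begin{Rm}
The argument starts from the splitting $S^1\times J$ of the $4$--fold
cover of $M$. It does not decide whether $H$ or its $2$--fold covers are
products.
\end{Rm}

\end{document}
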